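\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\ag}{a_{3g}}
\newcommand{\aem}{a_\gamma}
\newcommand{\BR}{{\cal B}}
\newcommand{\psp}{\psi^{\prime}}
\newcommand{\pspp}{\psi^{\prime\prime}}
\newcommand{\jpsi}{J/\psi}
\newcommand{\EE}{e^+e^-}
\newcommand{\KK}{K^+K^-}
\newcommand{\kskl}{K^0_SK^0_L}
\newcommand{\ra}{\rightarrow}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The sign of the phase between strong and EM amplitudes\\
in $\psp$ and $\pspp$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isospin and the measured $\kskl$ rate resolve the two-fold ambiguity of the
BESIII scan of $\psp\ra\KK$. The phase between the strong and electromagnetic
amplitudes is positive, $+(110\pm7)^\circ$. The negative solution, on which the
proposed universal $-90^\circ$ phase would have to lie, violates an isospin
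bound by $4.9\sigma$, or by $3.5\sigma$ if 10\% isospin breaking is allowed.
The same channel shows destructive interference at $\pspp$, so the data point
to a change of sign between the two resonances. We prove that Rosner's
$2S$--$1D$ mixing scenario forbids a common phase in every mode enhanced by
more than 15\% over the 12\% rule. In this scenario a common phase would also
limit the gluonic branching ratio of $\pspp$ to 2.3\%.
\end{abstract}

\section{Motivations}

Analyses of two-body $\jpsi$ decays have long indicated that the strong
amplitude $\ag$ and the electromagnetic (EM) amplitude $\aem$ are nearly
orthogonal~\cite{suzuki}, and it was suggested that this holds in every
channel~\cite{gerard}. Wang, Yuan and Mo included the continuum amplitude and
argued that the relative phase $\phi$ is $-90^\circ$ in both $\psp$ and $\pspp$
decays~\cite{wang}. Their sign for $\psp$ came from an SU(3) description of the
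$1^-0^-$ modes. The $0^-0^-$ modes allowed either $(-82\pm29)^\circ$ or
$(121\pm27)^\circ$~\cite{ywm}. They also combined this phase with Rosner's
scenario for the $\rho\pi$ puzzle~\cite{rosner} and estimated a charmless
branching ratio of 13\% for $\pspp$.

BESIII has since measured $\phi$ in several channels by scanning the
resonances~\cite{scans,beskk}. A scan needs no flavor symmetry, but it has two
solutions. For $\psp\ra\KK$ they are~\cite{beskk}
\begin{equation}
\begin{array}{ll}
\BR_+=(7.49\pm0.41)\times10^{-5}, & \phi_+=(110.1\pm6.7)^\circ,\\[2pt]
\BR_-=(10.94\pm0.48)\times10^{-5}, & \phi_-=(-106.8\pm5.7)^\circ,
\end{array}
\label{two}
\end{equation}
in the same phase convention as Ref.~\cite{wang}. Which one is realized? And
is the sign the same at $\pspp$?

We answer the first question with the isospin relation between $\KK$ and
$\kskl$. Czy\.z and K\"uhn~\cite{czyz} and BaBar~\cite{babar} used this relation
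before, with allowance for the neutral kaon form factor. Without a scan it
served to find the size of $\phi$, and both signs survived. Now that the size
is measured, the relation can be used for the sign. To our knowledge no
ambiguity of a $\psp$ scan has been resolved in this way before. All numbers
below follow from published values. Inputs without a reference are from
Ref.~\cite{pdg}, and errors are treated as Gaussian.

\section{What a scan and a peak measurement determine}

We normalize the amplitudes by $\BR(\psi\ra f)=|\ag+\aem|^2$ and write
\[
G=|\ag|,\quad E=|\aem|,\quad \phi=\arg\frac{\ag}{\aem},\quad
x=\frac{s-M^2}{M\Gamma_t},\quad \xi=\frac{\alpha}{3\BR_{ee}} .
\]
The constant $\xi$ is $0.04$ for $\jpsi$, $0.31$ for $\psp$ and about $260$ for
$\pspp$. The sum of the continuum, EM and strong
amplitudes~\cite{wang,beskk} gives, with slowly varying factors taken at
$s=M^2$,
\begin{equation}
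\sigma=\frac{12\pi\BR_{ee}}{M^2}\left|\xi\aem+\frac{\aem+\ag}{x+i}\right|^2
=\frac{12\pi\BR_{ee}}{M^2}\,\frac{|\xi x\,\aem+w|^2}{1+x^2},
\label{shape}
\end{equation}
where
\[
w\equiv\ag+(1+i\xi)\aem .
\]

Take $\aem=E$ real. The numerator in Eq.~(\ref{shape}) is
$\xi^2E^2x^2+2\xi Ex\,\re w+|w|^2$. A scan therefore determines $E$, $\re w$ and
$|w|$, and leaves open the sign of $\im w$. This is the known ambiguity of
interfering amplitudes~\cite{bukin}. The two solutions are
\[
\ag^\pm=\re w-E+i\,(\pm|\im w|-\xi E),
\]
and they obey
\begin{equation}
G_+\cos\phi_+=G_-\cos\phi_- ,\qquad
G_+\sin\phi_++G_-\sin\phi_-=-2\xi E .
\label{pair}
\end{equation}
They are not complex conjugates of each other. The operation that preserves
the cross section is $\aem\ra\aem^*$, $\ag\ra\ag^*-2i\xi\aem^*$. If two channels
have equal $\ag$ but different $\aem$, this operation spoils the equality. That
is why isospin is sensitive to the sign.

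For $\kskl$ we use the branching ratio measured at the peak. Let $\rho(x)$ be
the luminosity spectrum, including energy spread and initial state radiation,
and define
\[
\eta=\int\frac{x\,\rho(x)\,dx}{1+x^2}\bigg/\int\frac{\rho(x)\,dx}{1+x^2} .
\]
The experiment subtracts the continuum and divides by the number of resonances
produced. By Eq.~(\ref{shape}) the result is
\begin{align}
\BR_{\rm peak}&=|w|^2-\xi^2E^2+2\xi\eta\,\re(\aem^*w)\nonumber\\
&=|\ag+c\,\aem|^2-\xi^2(1+\eta^2)E^2,\qquad c\equiv1+\xi\eta+i\xi .
\label{peak}
\end{align}
The triangle inequality then gives
\begin{equation}
W-|c|E\;\le\;G\;\le\;W+|c|E,\qquad
W\equiv\sqrt{\BR_{\rm peak}+\xi^2(1+\eta^2)E^2}.
\label{window}
\end{equation}
This holds for every $\phi$. If $W>|c|E$, both ends are reached for suitable
$\phi$, so the range cannot be narrowed without more data. If the small
continuum is not subtracted, $\BR_{\rm peak}$ is overestimated and the upper
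bound remains valid.

For a narrow resonance and a Gaussian energy spread $\sigma_E$, centered a
distance $d$ above the mass, $\eta={\rm erfi}(d/\sqrt2\sigma_E)$. This vanishes
at $d=0$, and radiation lowers it. We allow $|\eta|\le1/2$, which corresponds
to running as far as $0.6\,\sigma_E$ from the peak. For $\psp$ this means
$|c|\le1.196$.

\section{The sign of the phase in $\psp\ra\KK$}

In this section amplitudes are given in units of $10^{-3}$.

We first extract the strong amplitude from each solution in Eq.~(\ref{two}).
The positive root of $\BR=G^2+E^2+2GE\cos\phi$ is
\begin{equation}
G=S-E\cos\phi,\qquad S\equiv\sqrt{\BR-E^2\sin^2\phi}.
\label{root}
\end{equation}
Inserting this into the second of Eqs.~(\ref{pair}) gives $E=2.9$. The first
of Eqs.~(\ref{pair}) is then a check: its two sides are $-3.17$ and $-3.16$.
Through $E^2=\BR_{ee}\beta_K^3|F_{K^+}|^2/4$ this value corresponds to
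$|F_{K^+}|=0.069$, while CLEO measured $0.063\pm0.004$ at
3.671~GeV~\cite{pedlar}. We assign $E$ an error of 10\%. It changes $G_\pm$ by
only $0.01$.

With $\partial G/\partial\BR=1/(2S)$ and
$\partial G/\partial\phi=EG\sin\phi/S$, we find
\begin{equation}
G_+=9.21\pm0.25\pm0.36,\qquad G_-=10.92\pm0.24\pm0.30 .
\label{gpm}
\end{equation}
The first error comes from $\BR$ and the second from $\phi$. These two
quantities are correlated~\cite{beskk}. We add the errors linearly, obtaining
$0.61$ and $0.54$. No correlation can give a larger error.

Three gluons form an isoscalar state, so $G$ is the same for $\KK$ and
$\kskl$. The difference in phase space is 0.1\% in amplitude. For the neutral
mode, $\BR_{\rm peak}=(5.34\pm0.33)\times10^{-5}$. BESIII has measured the ratio
of the neutral to the charged kaon form factor in this energy region to be
$0.21\pm0.01$~\cite{beskskl}, so the neutral EM amplitude has modulus
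$0.61\pm0.07$. Its phase is unknown and is not needed. Equation~(\ref{window})
gives $W=7.31$ and
\begin{equation}
6.58\;\le\;G\;\le\;8.04 ,
\label{bound}
\end{equation}
with an error of $0.24$ on each end.

The width of this range, $1.46$, is less than $G_--G_+=1.71$, so it can
separate the two solutions. The same test would fail at $\jpsi$. There the
solutions differ by at most $2\xi E=0.08E$, while the range is about $0.4E$
wide.

Comparing Eqs.~(\ref{gpm}) and (\ref{bound}), the excess over the upper bound
is
\begin{equation}
1.17\pm0.65\quad(\phi>0),\qquad\qquad 2.88\pm0.59\quad(\phi<0).
\label{excess}
\end{equation}
The positive solution is $1.8\sigma$ high and the negative one is $4.9\sigma$
high. Since they describe the scan equally well, the positive solution is
preferred by $\Delta\chi^2=21$.

Two things could affect this comparison. The first is isospin breaking other
than the one-photon amplitude. If the strong amplitudes of the two modes
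differ by at most $\delta$, the upper bound rises by $\delta$. The $K\bar K$
amplitude vanishes in the SU(3) limit, so to first order the quark masses
change it by a fraction $(m_d-m_u)/(m_s-m_d)\approx3\%$. The $gg\gamma^*$
amplitude is of relative order $\alpha/\alpha_s$, a few percent, although it may
weigh more in an SU(3) suppressed mode. These are estimates and not bounds, so
we give results for $\delta$ equal to 0, 5\% and 10\% of the upper bound. The
negative solution needs $\delta\ge2.9\pm0.6$. That is 36\% of the upper bound,
and as large as the whole one-photon amplitude.

The second is the normalization of the $\KK$ data. For $\eta=0$,
Eq.~(\ref{peak}) gives
$\BR_{\rm peak}=(\BR_++\BR_-)/2-2\xi^2E^2=9.05\times10^{-5}$ for the BESIII line
shape. CLEO data give the lower value $(7.48\pm0.45)\times10^{-5}$~\cite{metreveli}.
As a check we keep only the shape from BESIII and normalize it to CLEO. All
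charged amplitudes are then multiplied by $0.909$, and
\begin{equation}
G_+=8.37\pm0.42,\qquad G_-=9.93\pm0.42 .
\label{gcleo}
\end{equation}
Here the errors from the CLEO rate ($0.25$, $0.30$), the phase ($0.32$, $0.27$)
and $E$ ($0.09$) are added in quadrature. We leave Eq.~(\ref{bound}) unchanged.

\begin{table}[hbt]
\centering
\caption{\label{tab}Excess of $G_+$ and $G_-$ over the isospin bound, in
standard deviations. Zero means that the bound is satisfied.}
\medskip
\begin{tabular}{l|cc|cc|cc}
\hline
 & \multicolumn{2}{c|}{$\delta=0$} & \multicolumn{2}{c|}{$\delta=0.4$ (5\%)}
 & \multicolumn{2}{c}{$\delta=0.8$ (10\%)}\\
$\KK$ input & $G_+$ & $G_-$ & $G_+$ & $G_-$ & $G_+$ & $G_-$\\
\hline
BESIII, errors added linearly & 1.8 & 4.9 & 1.2 & 4.2 & 0.6 & 3.5\\
BESIII, errors in quadrature  & 2.4 & 6.4 & 1.6 & 5.5 & 0.7 & 4.6\\
Shape normalized to CLEO      & 0.7 & 3.9 & 0   & 3.1 & 0   & 2.3\\
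\hline
\end{tabular}
\end{table}

Table~\ref{tab} collects the results. The positive solution is preferred in
every case, and its mild excess disappears with either moderate isospin
breaking or the CLEO normalization. The negative solution falls below
$3\sigma$ only when the CLEO normalization and 10\% breaking are used together.
We conclude that
\begin{equation}
\phi(\psp\ra\KK)=+(110.1\pm6.7)^\circ,\quad
\BR(\psp\ra\KK)=(7.49\pm0.41)\times10^{-5}.
\label{result}
\end{equation}
The value $-90^\circ$ lies on the negative branch, away from its best fit, so
it is disfavored at least as strongly as $\phi_-$.

Two measurements can test this result. A determination of $\BR(\psp\ra\KK)$ in
$B$ decays or in hadron collisions is free of the $\EE$ continuum and would
separate $\BR_+$ from $\BR_-$ without isospin. Also, $G>W$ is possible in
Eq.~(\ref{peak}) only if $\cos(\phi-\arg c)<0$ in the neutral mode. A scan of
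$\psp\ra\kskl$ should therefore find a phase within $90^\circ$ of about
$197^\circ$.

\section{The phase in $\pspp\ra\KK$}

At $s=M^2$, Eq.~(\ref{shape}) gives the ratio of the full cross section to the
continuum as
\begin{equation}
\frac{\sigma}{\sigma_c}=\left(1+\frac{G\sin\phi}{\xi E}\right)^2
+\left(\frac{E+G\cos\phi}{\xi E}\right)^2 .
\label{dip}
\end{equation}
A deficit is possible only for $\sin\phi<0$. With radiation included,
Eq.~(\ref{peak}) changes this condition to $\sin\phi+\eta\cos\phi<0$, up to
terms of relative size $1/\xi$. The value $\phi=+110^\circ$ satisfies neither.

CLEO data give $\sigma(\EE\ra\KK)=(3.95\pm0.10\pm0.22)$~pb at
3.772~GeV~\cite{seth}. The continuum at $\psp$ is
$(4\pi\alpha^2/3s)E^2/\BR_{ee}=6.8$~pb, or 5.6~pb with the CLEO normalization.
Scaled by $1/s^3$ to 3.772~GeV, these become 5.9~pb and 4.9~pb. The measured
value lies below both. The evidence for this interference is due to Druzhinin,
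who fitted the BaBar and CLEO cross sections and found it at
$3.2\sigma$~\cite{druzhinin}. BESIII also finds a negative phase, relative to
the continuum, in $\pspp\ra\kskl$~\cite{beskskl}.

Together with Eq.~(\ref{result}), this is evidence that the phase in one and
the same final state is positive at $\psp$ and negative at $\pspp$.

\section{Rosner's scenario and the change of sign}

In Rosner's scenario~\cite{rosner} the $2^3S_1$ state is
\[
|2^3S_1\rangle=\cos\theta\,|\psp\rangle+\sin\theta\,|\pspp\rangle,
\qquad\theta=12^\circ,
\]
and it is this state that obeys the 12\% rule. The resulting relations among
decay rates were worked out in Refs.~\cite{wang,wmy}, with one unknown phase.
We now show that they also constrain the observable phases $\phi'$ of $\psp$
and $\phi''$ of $\pspp$.

For a state $n$, let $l_n$ be its real amplitude into $\EE$, and let $y_n$ be its
strong amplitude into $f$ divided by $l_n$. Then
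$|y_n|^2=\Gamma_{3g}(n\ra f)/\Gamma(n\ra\EE)$. The EM amplitude is $l_n$ times
the form factor of $f$. As in the mixing relation itself, we neglect the change
of hadronic matrix elements between the $\psp$ and $\pspp$ masses. Hence
\[
\Delta\phi\equiv\phi''-\phi'=\arg(y''/y'),
\]
independently of the signs chosen for the states.

Apply the mixing relation to the strong and to the leptonic amplitude, and
divide one by the other. For the $2^3S_1$ state this gives
\begin{equation}
y_S=(1-\lambda)\,y'+\lambda\,y'',\qquad
\lambda=\frac{t\tan\theta}{1+t\tan\theta},\qquad t=\frac{l''}{l'} .
\label{lever}
\end{equation}
The leptonic widths give $|t|=\sqrt{0.261/2.33}=0.335$. Since
$t=\tan[\theta+\arctan(l_D/l_S)]$ and the $D$-wave amplitude $l_D$ is
small~\cite{rosner}, $t$ is positive. Thus $\lambda=0.0664$.

The 12\% rule states that $|y_S|=|y_{\jpsi}|$. The enhancement factor of
Ref.~\cite{wang}, taken for the strong amplitude, is then $Q=|y'/y_S|^2$.
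With $r=|y''/y'|$, Eq.~(\ref{lever}) becomes
\[
\frac1Q=\left|1-\lambda+\lambda r e^{i\Delta\phi}\right|^2
=\left[\lambda r+(1-\lambda)\cos\Delta\phi\right]^2
+(1-\lambda)^2\sin^2\Delta\phi .
\]
If $\cos\Delta\phi\ge0$, the right side is at least $(1-\lambda)^2$. In all
cases it is at least $(1-\lambda)^2\sin^2\Delta\phi$. Two consequences follow.
\begin{itemize}
\item If $\phi'$ and $\phi''$ are equal, or differ by no more than $90^\circ$,
then
\begin{equation}
Q\le(1-\lambda)^{-2}=1.15 .
\label{nogo}
\end{equation}
\item For a mode with $Q>(1-\lambda)^{-2}$,
\begin{equation}
|\Delta\phi-180^\circ|\le\arcsin\frac{1}{(1-\lambda)\sqrt Q},
\label{flip}
\end{equation}
where $\Delta\phi$ is taken between $0^\circ$ and $360^\circ$.
\end{itemize}
Both hold whatever the unknown phase between the $2^3S_1$ and $1^3D_1$ matrix
elements may be. A universal phase and Rosner's scenario are therefore
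incompatible as soon as one mode is enhanced by more than 15\%.

The $K\bar K$ mode is such a mode. With
$\BR(\jpsi\ra\kskl)=(1.93\pm0.05)\times10^{-4}$~\cite{besjpsi}, the $\kskl$ rates
give $Q=2.08\pm0.15$. The EM amplitude does not remove this enhancement.
Scaling the neutral form factor by $1/s$, Eq.~(\ref{window}) gives
$G\le16.3\times10^{-3}$ at $\jpsi$. The smallest $\psp$ value in
Eqs.~(\ref{gpm}) and (\ref{gcleo}) then gives $Q\ge2.0$ at central values.
Equation~(\ref{flip}) requires $|\Delta\phi-180^\circ|\le49^\circ$, so that
\begin{equation}
\begin{array}{lcl}
\phi'=+110^\circ & \Longrightarrow & -119^\circ\le\phi''\le-21^\circ,\\[2pt]
\phi'=-107^\circ & \Longrightarrow & +24^\circ\le\phi''\le+122^\circ .
\end{array}
\end{equation}
By Eq.~(\ref{dip}), the second line would give an excess in $\KK$ at the
$\pspp$ peak, where a deficit is seen. Within Rosner's scenario the $\pspp$ data
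thus select the positive $\psp$ solution again. This second argument needs
isospin only for a rough value of $Q$.

\section{Charmless decays of $\pspp$}

Equation~(\ref{lever}) holds for every spin state and every point of phase
space, so it can be summed over final states. Define
\[
Y_n=\sum_f|y_n|^2=\frac{\BR(n\ra ggg)}{\BR(n\ra\EE)} .
\]
The 12\% rule and $\BR(\jpsi\ra ggg)=64.1\%$ give $Y_S=10.7$, and
$\BR(\psp\ra ggg)=10.6\%$ gives $Y'=13.4$. The triangle inequality for
$\lambda y''=y_S-(1-\lambda)y'$, with $\BR_{ee}''=9.6\times10^{-6}$, yields
\begin{equation}
\BR(\pspp\ra ggg)\le\frac{\BR''_{ee}}{\lambda^2}
\left[\sqrt{Y_S}+(1-\lambda)\sqrt{Y'}\right]^2=9.7\% .
\label{general}
\end{equation}
This is the estimate of Ref.~\cite{wang} with present inputs, now as a bound
that needs no averaging of $Q$. Equality requires $y_S$, and hence $y''$, to be
opposite to $y'$ in every channel. The large value therefore corresponds to
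$\Delta\phi=180^\circ$.

Suppose instead that $\cos\Delta\phi\ge0$ in every channel, as it is for a
universal phase. The cross term in the square of Eq.~(\ref{lever}) is then
non-negative, so $Y_S\ge(1-\lambda)^2Y'+\lambda^2Y''$. Dropping the $\psp$ term
gives
\begin{equation}
\BR(\pspp\ra ggg)\le\frac{\BR''_{ee}}{\lambda^2}\,Y_S=2.3\% .
\label{common}
\end{equation}
Both numbers are central values for $\theta=12^\circ$ and change by about a
third for a $2^\circ$ change of $\theta$. In this scenario a charmless branching
ratio near 10\% would be evidence against a universal phase.

\section{Summary}

The two solutions of a resonance scan have strong amplitudes of different
size. For $\psp\ra\KK$ the difference is large enough for isospin and the
$\kskl$ rate to choose between them, and they choose
$\phi=+(110\pm7)^\circ$. The negative solution exceeds the isospin bound by
$4.9\sigma$ and the positive one by $1.8\sigma$. The conclusion assumes that
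isospin breaking, apart from the one-photon amplitude, is well below that
amplitude. With 10\% breaking the negative solution is off by $3.5\sigma$, or by
$2.3\sigma$ if the CLEO normalization is also adopted.

The data thus disfavor a universal $-90^\circ$ phase, and they indicate opposite
signs in $\psp\ra\KK$ and $\pspp\ra\KK$. Rosner's scenario requires just this
change of sign for $K\bar K$, and it excludes a common phase in any mode with
$Q>1.15$. The signs in $\jpsi$ decays and in the other $\psp$ channels are not
determined by our argument.

\end{document}
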